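\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of the sharpness of Rickman's Picard theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rickman and of Drasin and Pankka that, for $n\ge 3$, every non-empty finite subset of $\R^n$ is the set of omitted values of a quasiregular mapping $\R^n\to\R^n$. The proof rests on one cut-and-paste operation and on textbook PL topology.
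\end{abstract}

\maketitle

\section{Introduction}

Picard's theorem allows a non-constant entire function at most one omitted value, and the exponential function has one. In $\R^n$ the part of entire functions is played by \emph{quasiregular mappings}, the continuous maps $f\in W^{1,n}_{\mathrm{loc}}(\R^n,\R^n)$ satisfying $\|Df\|^n\le KJ_f$ almost everywhere for some constant $K$. Zorich \cite{Z} found a quasiregular analog of the exponential function. Rickman \cite{R80} proved that the number of values omitted by a non-constant quasiregular mapping is bounded in terms of $n$ and $K$; see \cite{BP} for a simple proof. For $n\ge3$, finiteness is the only restriction on the omitted set.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $q\ge1$, and let $y_1,\dots,y_q$ be distinct points of $\R^n$. Then there is a quasiregular mapping $f\colon\R^n\to\R^n$ with $f(\R^n)=\R^n\setminus\{y_1,\dots,y_q\}$.
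\end{theorem}

The theorem is due to Rickman \cite{R85} for $n=3$ and to Drasin and Pankka \cite{DP} in general. Both constructions are long. They divide $\R^n$ into interlaced cells of controlled geometry, extend Alexander maps from the boundaries into the cells, and modify the common boundary so that the extensions fit together. Pankka and Wu \cite{PW} later extended Rickman's deformation theory of Alexander maps to all dimensions. This gave a second treatment of the extension step, as well as a cobordism theorem for compact manifolds. The geometry of such cells is studied in \cite{PW2}.

The proof below uses a single surgery, Lemma \ref{lem:fill}, which works on manifolds of any topological type. The interlaced domains therefore need not be cells, and a grid of tunnels will do. No parametrization of the domains, deformation theory or pillow construction is required.

Several ingredients are borrowed. Interlacing domains at all scales, in the manner of the Lakes of Wada, and balancing degrees by extra sheets (``simple covers'') are ideas of \cite{R85}, developed in \cite{DP,PW}. Correcting orientations by passing to complements goes back to Alexander \cite{A}. On surfaces, gluing in a slit sphere is known as bubbling; see \cite{CDF}. The map $\Lambda$ below is of Latt\`es type, as in Mayer \cite{M}. The closest relatives of our extension result, Proposition \ref{prop:ext}, are the cobordism theorem of \cite{PW} and the three-dimensional theorems of \cite{BE,HR}. What appears to be new is Lemma \ref{lem:fill} and its use together with a functional equation.

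In \cite{DP}, Theorem \ref{thm:main} is derived from a statement on mappings of bounded length distortion (BLD) onto manifolds with cylindrical ends. We do not recover that statement. Indeed, Section \ref{sec:BLD}, which is independent of the rest of the paper, shows that it cannot hold as formulated.

\subsection{Outline of the proof}\label{sec:outline}

We construct $f$ on a core and on one layer around it, and obtain the rest by scaling. Manifolds, balls and maps are piecewise linear (PL), except for the maps $E_i$ and $f$ below and in Section \ref{sec:BLD}. A map between oriented manifolds of equal dimension is \emph{positive} if it is an orientation-preserving embedding on each top-dimensional simplex of some triangulation. A \emph{unit cube} is a cube $z+[0,1]^n$ with $z\in\Z^n$. A subset of $\R^n$, or a map defined on one, has \emph{finite type} if its restrictions to unit cubes fall into finitely many classes under translation by $\Z^n$. A positive map of finite type has bounded dilatation.

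There are two targets. Put $y_0=\infty$. Let $B_1,\dots,B_q$ be disjoint closed cubes centered at $y_1,\dots,y_q$, and let $B_0\ni\infty$ be the closed exterior of a large cube centered at $0$, disjoint from them. The first target is
\[
N=\R^n\setminus\interior(B_0\cup\dots\cup B_q).
\]
Next, given an integer $D\ge2$, put
\[
m=D^{1/(n-1)},\qquad A=[0,1]\times[0,m]\times\dots\times[0,m^{n-2}],
\]
and let $S$ be the oriented $(n-1)$-sphere made of two copies of $A$ glued along the boundary. The box $mA$ is a row of $D$ boxes congruent to $A$. Folding it onto the first of them by reflections gives a map $A\to A$ which is a similarity of ratio $m$ on each of $D$ slabs. This map lifts to a positive map $\Lambda\colon S\to S$. The second target is $S\times[1,m]$, with the product metric, oriented so that $S\times\{m\}$ inherits the orientation of $S$. Fix orientation-preserving homeomorphisms $\iota_i\colon S\to\partial B_i\subset\partial N$.

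\begin{theorem}\label{thm:layers}
There exist integers $\lambda,D\ge2$ and $n$-manifolds $U,W_0,\dots,W_q$, closed as subsets of $\R^n$, with the following properties.
\begin{itemize}
\item[(a)] We have $0\in\interior U$ and $U\subset\interior\lambda U$. The set $\lambda U\setminus\interior U$ is the disjoint union of the $W_i$, and $\partial W_i=\Sigma_i\cup\lambda\Sigma_i$, where $\Sigma_i=U\cap W_i$.
\item[(b)] There are maps $\varphi_i\colon\Sigma_i\to S$ and positive surjections $F\colon U\to N$ and $G_i\colon W_i\to S\times[1,m]$ of finite type such that, for $x\in\Sigma_i$,
\[
F(x)=\iota_i(\varphi_i(x)),\qquad G_i(x)=(\varphi_i(x),1),\qquad G_i(\lambda x)=(\Lambda(\varphi_i(x)),m).
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:layers}]
Define $E_i\colon S\times[1,\infty)\to B_i\setminus\{y_i\}$ by
\[
E_0(z,t)=e^{t-1}\iota_0(z),\qquad E_i(z,t)=y_i+e^{1-t}(\iota_i(z)-y_i)\quad(i\ge1).
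\]
These homeomorphisms preserve orientation. They have bounded dilatation, because they are bilipschitz on $S\times[1,2]$ and turn translations in $t$ into similarities. The map $\widehat\Lambda(z,t)=(\Lambda(z),mt)$ is piecewise an orientation-preserving similarity. Set $f=F$ on $U$ and
\[
f(\lambda^kx)=E_i\circ\widehat\Lambda^k\circ G_i(x)\qquad\text{for }x\in W_i,\ k\ge0.
\]
By (a), the sets $U$ and $\lambda^kW_i$ form a locally finite cover of $\R^n$. By (b), the definitions agree where these sets meet. Thus $f$ is locally Lipschitz. The factors $\widehat\Lambda^k$ do not affect the dilatation, so $f$ is quasiregular. Finally, $f(U)=N$ and $f(\lambda^kW_i)=E_i(S\times[m^k,m^{k+1}])$, and the union of these sets is $\R^n\setminus\{y_1,\dots,y_q\}$.
\end{proof}

The maps $F$ and $G_i$ come from the same extension result. Alexander's method gives a positive map that is defined outside a family of balls, which we call holes. In Section \ref{sec:fill} we show that gluing in one copy of the target fills any finite number of holes, at the price of extra sheets in the boundary map. In Section \ref{sec:ext} we count these sheets. The sets $U$ and $W_i$ are built in Section \ref{sec:lakes}, and the counts are matched in Section \ref{sec:end}.

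\section{Preliminaries}

\subsection{PL topology}

We use general position, collars, and the following standard facts; see \cite[Chapters 1--5]{RS}.
\begin{itemize}
\item[(P1)] The closure of the complement of a $d$-ball in a $d$-sphere is a ball. So is the union of two $d$-balls whose intersection is a $(d-1)$-ball in the boundary of each. A homeomorphism between the boundaries of two balls extends to the balls.
\item[(P2)] For $d\ge2$, an orientation-preserving embedding of finitely many disjoint $d$-balls of one $d$-sphere into another $d$-sphere extends to a homeomorphism of the spheres. An orientation-preserving self-homeomorphism of a sphere is isotopic to the identity.
\item[(P3)] A regular neighborhood of a collapsible polyhedron in a manifold is a ball.
\item[(P4)] If an $n$-ball $Y$ in an $n$-manifold $P$ meets $\partial P$ in an $(n-1)$-ball, there is a homeomorphism $P\to\cl(P\setminus Y)$ equal to the identity outside any given neighborhood of $Y$.
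\end{itemize}
In the interior of an $n$-manifold, a positive map is locally injective off an $(n-2)$-skeleton. Being locally quasiregular, it is also discrete and open, and it is locally injective wherever its local index is $1$; see \cite[Section I.4]{Rbook}.

\subsection{Finite type}\label{sec:ft}

A family of compact polyhedra in $\R^n$, possibly carrying labels or maps, has \emph{finite type} if its members fall into finitely many classes under $\Z^n$ and each unit cube meets a bounded number of them. This applies to triangulations, and to a collar of a triangulated boundary, viewed as a family of parametrized prisms.

Finitely many objects of finite type show, up to translation, only finitely many configurations in lattice cubes of any fixed size. Whenever we carry out a construction in non-overlapping regions of bounded size, we make one choice for each configuration and translate it. The result again has finite type. This convention is our only source of uniform estimates.

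\subsection{Sheets}

A \emph{slit} in an $(n-1)$-manifold is a set which is an $(n-2)$-simplex in some chart. Let $\varphi\colon\Sigma\to S$ be a positive map into an $(n-1)$-sphere, injective near a slit $\delta$. Cut $\Sigma$ along $\delta$, cut a new copy of $S$ along $\varphi(\delta)$, and glue the two crosswise, as for Riemann surfaces. The map $\varphi$ and the identity of the new copy combine to a positive map.

A sphere cut along a slit is a ball, so the operation replaces a small ball around $\delta$ by another ball with the same boundary. We identify the two by a homeomorphism fixing the boundary, and say that the resulting map $\Sigma\to S$ is obtained by \emph{adding a sheet} along $\delta$. It is determined up to precomposition with a homeomorphism supported in the small ball.

Further sheets may be attached to $\Sigma$ or to earlier sheets. We always require the slits on $\Sigma$, and those on any one sheet, to be disjoint. The sheets can then be added in any order in which each follows the one it is attached to. A \emph{bouquet of size $r\ge0$} consists of a sheet attached to $\Sigma$ and $r$ sheets attached to that one.

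\begin{lemma}\label{lem:Lattes}
The map $\Lambda$ factors as $\alpha\circ\beta$, where $\alpha$ is an orientation-preserving homeomorphism of $S$, and $\beta$ is obtained from $\id_S$ by adding $D-1$ sheets inside a ball $J\subset S$.
\end{lemma}

\begin{proof}
The doubles of the $D$ slabs divide $S$ into $D$ bands. The map $\Lambda$ identifies each inner band with $S$ cut along two opposite facets of $A$, and each end band with $S$ cut along one of them. These facets are disjoint slits, and consecutive bands are glued crosswise. Hence $\Lambda=\beta'\circ\alpha$, where $\alpha$ is an orientation-preserving homeomorphism and $\beta'$ is obtained from $\id_S$ by adding a chain of $D-1$ sheets inside a ball. Take $\beta=\alpha^{-1}\circ\beta'\circ\alpha$.
\end{proof}

\subsection{Alexander maps}

Let $\Sigma$ be an oriented $(n-1)$-manifold with a \emph{labeled triangulation}: the vertices carry labels $0,\dots,n-1$, and all labels occur in each $(n-1)$-simplex. By a simplex of $\Sigma$ we mean an $(n-1)$-simplex. Fix an embedded labeled $(n-1)$-simplex $\Delta$ in a sphere $S$, and let $g\colon\Sigma\to\Delta$ be the simplicial map preserving labels. A simplex $\tau$ is \emph{even} if $g|\tau$ preserves orientation, and \emph{odd} otherwise. Adjacent simplices have opposite parity.

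On each odd simplex, replace $g$ by a homeomorphism onto $\cl(S\setminus\Delta)$ with the same boundary values. This gives a positive map $\Sigma\to S$, an \emph{Alexander map}. An \emph{expanded Alexander map} is obtained from it by adding finitely many sheets inside each simplex. The \emph{weight} of a simplex is the number of its sheets, plus one if the simplex is odd. When we say that an expanded Alexander map has finite type, we include its slits among the data.

\section{Filling holes}\label{sec:fill}

In this section and the next, $M$ is the complement, in an oriented $n$-sphere $\widehat M$, of the interiors of disjoint $n$-balls $B_0,\dots,B_p$, where $p\ge1$. The spheres $S_i=\partial B_i$ are oriented as parts of $\partial M$. Both targets in Theorem \ref{thm:layers} are of this form.

Let $P$ be a connected oriented $n$-manifold, not necessarily compact. Let $P^-$ be obtained from $P$ by removing the interiors of finitely many disjoint $n$-balls in $\interior P$, the \emph{holes}. Let $F\colon P^-\to M$ be a positive map with $F(\partial P^-)\subset\partial M$ which takes the boundary of each hole homeomorphically onto some $S_i$. We call $i$ the \emph{color} of the hole, and write $r_i\ge0$ for the number of holes of color $i$.

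\begin{lemma}\label{lem:fill}
For each $i$, choose a slit in $\partial P$ near which $F|\partial P$ is an embedding into $S_i$. Choose also $r_i$ slits in $S_i$, disjoint from each other and from the image of the first slit. Then there is a positive surjection $F'\colon P\to M$, equal to $F$ outside a compact set, such that $F'|\partial P$ is obtained from $F|\partial P$ by adding, for each $i$, the bouquet of size $r_i$ given by these slits.
\end{lemma}

\begin{proof}
Lift the $r_i$ slits in $S_i$ to the boundaries of the holes of color $i$, one to each hole. Together with the slits in $\partial P$, this gives slits $\delta_1,\dots,\delta_k\subset\partial P^-$ with disjoint images, where $k\ge2$. We shall cut $P^-$ and a copy of $M$ along one $(n-1)$-ball reaching all the $\delta_j$, glue them crosswise, and recognize the result as $P$.

\smallskip\noindent\emph{Step 1: a ball on which $F$ is injective.}
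By openness, $F$ maps $\interior P^-$ into $\interior M$. It is locally injective at the points of the $\delta_j$, since after doubling $P^-$ and $M$ along their boundaries the local index at such a point equals that of the boundary map, which is $1$.

An $(n-2)$-skeleton does not separate the connected manifold $\interior P^-$. Hence there is a finite tree $T$, with one endpoint on each $\delta_j$ and otherwise in $\interior P^-$, at each point of which $F$ is a local homeomorphism. Since $n\ge3$, a small perturbation of $F|T$ fixing the endpoints is an embedding. The perturbation lifts under $F$, so we may assume that $F|T$ is injective.

Now $F$ is injective on the compact collapsible set $T\cup\bigcup_j\delta_j$ and locally injective at its points. So $F$ embeds a regular neighborhood $V$ of this set in $P^-$, and $V$ is a ball by (P3).

\smallskip\noindent\emph{Step 2: the cut.}
Let $K$ be a convex $(n-1)$-polytope with at least $k$ facets. By (P2) and (P1), we may identify $V$ with $K\times[-1,1]$ so that the $\delta_j$ are simplices in the relative interiors of distinct facets of $K\times\{0\}$. Write $\rho(x,s)=(x,-s)$. Let $(c_j,0)$ be the barycenter of $\delta_j$, and let $e_j$ be the convex hull of $\delta_j$ and the two points $(c_j,\pm\varepsilon)$, where $\varepsilon>0$ is small.

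The convex hull $L$ of $\bigcup_je_j$ is a $\rho$-invariant $n$-ball, and
\[
L\cap\partial V=L\cap\partial P^-=e_1\cup\dots\cup e_k.
\]
We have $L=\{(x,s)\colon x\in L_0,\ |s|\le\eta(x)\}$, where $L_0$ is the convex hull of $\bigcup_j\delta_j$ and $\eta$ is a PL function vanishing on the frontier of $L_0$ in $K$. Extend $\eta$ to $K$ by zero. On $\cl(V\setminus L)$ put
\[
\kappa(x,s)=\bigl(x,\ \operatorname{sgn}(s)\min\{|s|,\,2|s|-2\eta(x)\}\bigr).
\]
For small $\varepsilon$ this map is the identity near the frontier of $V$ in $P^-$, so it extends by the identity to a positive surjection
\[
\kappa\colon\cl(P^-\setminus L)\to P^-.
\]
It exhibits its domain as $P^-$ cut along $L_0$, and $\rho$ interchanges the two sides of the cut. The same formula in $F(V)$ gives a positive surjection $\kappa'\colon\cl(M\setminus F(L))\to M$ with $\kappa'\circ F=F\circ\kappa$ on $\cl(V\setminus L)$.

\smallskip\noindent\emph{Step 3: the gluing.}
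By (P1), the map $F\circ\rho|\partial L$ extends to a homeomorphism
\[
\psi\colon L\to\cl(\widehat M\setminus F(L)).
\]
Both $\rho$ and the passage to the complement reverse the boundary orientation, so $\psi$ preserves orientation. The ball $\psi^{-1}(B_i)\subset L$ meets $\partial L$ exactly in those $e_j$ which $F$ maps into $S_i$. One of these lies in $\partial P$, and one lies on each hole of color $i$.

Let $Y_i$ be the union of $\psi^{-1}(B_i)$ and the holes of color $i$. By (P1), the $Y_i$ are disjoint $n$-balls, and each meets $\partial P$ in a single $(n-1)$-ball. By (P4), there is a homeomorphism $h$, equal to the identity outside a small neighborhood of $\bigcup_iY_i$, from $P$ onto
\[
P'=\cl\Bigl(P\setminus\bigcup_iY_i\Bigr)=\cl(P^-\setminus L)\cup\psi^{-1}\bigl(\cl(M\setminus F(L))\bigr).
\]
Map the first part of $P'$ by $F\circ\kappa$ and the second by $\kappa'\circ\psi$. The parts meet in $\cl(\partial L\setminus\bigcup_je_j)$, where $\kappa'\circ\psi=F\circ\kappa\circ\rho=F\circ\kappa$. We obtain a positive surjection $P'\to M$. Let $F'$ be its composition with $h$.

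The boundary of $P'$ consists of $\partial P$ and the boundaries of the holes, cut along the $\delta_j$, and of a copy of each $S_i$, cut along the slits $F(\delta_j)\subset S_i$. The factor $\rho$ makes all gluings crosswise. Thus the copy of $S_i$ is a sheet attached to $\partial P$, and the boundaries of the holes of color $i$ are $r_i$ sheets attached to it along the prescribed slits.
\end{proof}

When there are no holes, the lemma adds one sheet over each $S_i$, along slits of our choice.

\section{Extension of Alexander maps}\label{sec:ext}

The \emph{inner distance} in a set $W\subset\R^n$ is the infimum of the lengths of connecting paths in $W$.

\begin{definition}
A \emph{marked manifold} is an $n$-manifold $W$, closed as a subset of $\R^n$, with the following data.
\begin{itemize}
\item[(M1)] A partition of $\partial W$ into closed sets $\partial_0W,\dots,\partial_pW$, a labeled triangulation of $\partial W$, and a collar $\partial W\times[0,1]\subset W$, all of finite type. The closure $W'$ of the complement of the collar is a union of cubes of the lattice $\frac18\Z^n$.
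\item[(M2)] A set of midpoints of unit cubes in $W$, called \emph{centers}, and an assignment of each simplex of $\partial W$ to a center. For some constant $\ell$, every point of $W$ is within inner distance $\ell$ of some center, and every simplex is within inner distance $\ell$ of its own center.
\end{itemize}
\end{definition}

Fix simplices $\Delta_i\subset S_i$ to define Alexander maps into the spheres $S_i$.

\begin{proposition}\label{prop:ext}
For every marked manifold $W$ there is an integer $r$ with the following property. Let $\varphi\colon\partial W\to\partial M$ consist of expanded Alexander maps $\partial_iW\to S_i$ of finite type. Suppose that, for every center $v$,
\begin{itemize}
\item[(a)] the total weight $w_v$ of the simplices of $\partial_iW$ assigned to $v$ does not depend on $i$, and
\item[(b)] for each $i$, the sheets of one of these simplices include a bouquet of size $r$.
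\end{itemize}
Then $\varphi$ extends to a positive surjection $W\to M$ of finite type.
\end{proposition}

\begin{proof}
All choices are made as in Section \ref{sec:ft}. The first two steps do not involve $\varphi$.

\smallskip\noindent\emph{Step 1: a map with folds.}
Fix a collar $\partial M\times[0,1]\subset M$. Joining the simplices $\Delta_i\times\{1\}$ by a tree and applying (P3), we find an $n$-ball $C\subset\interior M$ containing them. Identify $C$ with a convex polytope.

On the collar of $W$, let $g$ be the product of the simplicial maps $\partial_iW\to\Delta_i$ with $\id_{[0,1]}$. To extend $g$ over $W'$, go through the faces of its cubes that are not in $\partial W'$, the cubes included, in order of increasing dimension. Send the midpoint of each to a point of $C$ in general position, and extend conically.

Now $W$ is tiled by $n$-balls on which $g$ is an embedding: the prisms $\tau\times[0,1]$ over the simplices of $\partial W$, and $n$-simplices in $W'$. We call them \emph{pieces}. A piece is \emph{odd} if $g$ reverses its orientation; thus a prism is odd exactly when its base is. Assign each prism to the center of its base, and every other piece to a center within inner distance $\ell$. The number $\nu_v$ of odd pieces assigned to $v$ is bounded. Put $r=\max_v\nu_v$.

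\smallskip\noindent\emph{Step 2: a positive map with holes.}
We change $g$ on each odd piece $\sigma$, using (P1). If $\sigma\subset W'$, replace $g|\sigma$ by a homeomorphism onto $\cl(\widehat M\setminus g(\sigma))$ with the same boundary values. If $\sigma$ is the prism over $\tau\subset\partial_iW$, replace $g|\sigma$ by a homeomorphism onto the ball $\cl(\widehat M\setminus(B_i\cup g(\sigma)))$ which is the Alexander map on $\tau$ and equals $g$ on the rest of $\partial\sigma$.

The new map is positive, and it is an Alexander map on each $\partial_iW$. The interior of an odd piece contains a ball mapped homeomorphically onto $B_i$ for every $i$, except that a prism over $\partial_iW$ contains none for that $i$. These balls are the holes, and the rest of $W$ is mapped into $M$. We assign each hole to the center of its piece.

\smallskip\noindent\emph{Step 3: filling.}
The holes are disjoint balls of bounded diameter, so paths can be diverted around them. Hence each center $v$ lies in an open lattice cube $Q_v$, of size independent of $v$, such that all holes and boundary simplices assigned to $v$ lie in one component $P_v$ of
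\[
(W\cap Q_v)\setminus\bigcup\{\text{holes assigned to other centers}\}.
\]
Let $\nu_{v,i}$ be the number of odd simplices of $\partial_iW$ assigned to $v$. Then $v$ has $\nu_v-\nu_{v,i}\le r$ holes of color $i$. On the simplices of $\partial_iW$ assigned to $v$, the map $\varphi$ has $w_v-\nu_{v,i}$ sheets.

By (b), one application of Lemma \ref{lem:fill} in $P_v$ fills all holes of $v$ and creates $\nu_v-\nu_{v,i}+1$ of these sheets. The number of sheets still missing over $S_i$ is
\[
(w_v-\nu_{v,i})-(\nu_v-\nu_{v,i}+1)=w_v-\nu_v-1,
\]
which does not depend on $i$. So $w_v-\nu_v-1$ further applications of the lemma, now without holes, create exactly the missing sheets. The map has been changed only in a compact subset of $P_v$, and not on the boundary simplices of other centers.

Each $Q_v$ meets a bounded number of the others. We can therefore divide the centers into finitely many classes, in each of which the cubes $Q_v$ are disjoint. Treating the classes one after another, we obtain a positive surjection $W\to M$ of finite type.

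On each simplex $\tau$ of $\partial W$, this map agrees with $\varphi$ up to precomposition with a homeomorphism of $\tau$ fixing $\partial\tau$. By (P1), that homeomorphism extends over the prism $\tau\times[0,1]$, fixing the rest of its boundary. Precomposing with these extensions finishes the proof.
\end{proof}

\section{Lakes and tunnels}\label{sec:lakes}

\subsection{A self-similar coloring}

Put $a_i=3i+3$ for $0\le i\le q$, and let $b=3q+8$ and $\lambda=4b$. A \emph{block} is a cube $bQ$, where $Q$ is a unit cube. The \emph{digits} of the unit cube $z+[0,1]^n$ are the coordinates of $z$ modulo $b$. Two cubes of equal size are \emph{adjacent} if they share a facet, and a family of cubes is \emph{connected} if it is connected under adjacency. Neighborhoods are closed and taken in the sup-metric.

A \emph{coloring} declares each unit cube to be either \emph{land} or of one of the colors $0,\dots,q$, in such a way that cubes of different colors are disjoint. To \emph{refine} a coloring, first dilate it by $\lambda$. Every block is then a \emph{land block} or has a color, and its unit cubes inherit this status.

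Next dig, in each land block, a \emph{tunnel} of each color $i$ by giving that color to the unit cubes with at least $n-1$ digits equal to $a_i$. They form a cross, with a central cube and $2n$ arms ending on the facets of the block. We make one exception. If an arm runs into a block of a color other than $i$, its last cube remains land. In its place we color a cube beside the last but one, obtained from the latter by raising one digit $a_i$ to $a_i+1$.

The result is a coloring. Indeed, a tunnel cube of color $i$ has at least $n-1$ digits in $\{a_i,a_i+1\}$. Since $2(n-1)>n$, two tunnel cubes of different colors are separated in some coordinate. Moreover, a tunnel does not meet blocks of other colors.

All tunnels have the same number of cubes. Hence each dilated land cube contains the same number $D\ge2$ of land cubes; this defines $D$. These $D$ cubes form a connected family, because the tunnels in a block are disjoint thickened trees, which do not separate it when $n\ge3$, and the corner cubes of each block remain land.

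Start with land everywhere and refine repeatedly. The cube $[-2,2]^n$ always remains land. If two colorings agree on $[-k,k]^n$, their refinements agree on $[-\lambda(k-1),\lambda(k-1)]^n$. The sequence therefore stabilizes on every bounded set, and its limit is a coloring equal to its own refinement. We fix this coloring. Let $X$ be the union of its land cubes and $\Omega_i$ the union of its cubes of color $i$. Then
\begin{equation}\label{eq:nested}
[-2,2]^n\subset X\subset\lambda X,\qquad\lambda\Omega_i\subset\Omega_i,
\end{equation}
and the land blocks are the blocks in $\lambda X$. Let $\cR_k$ be the family of cubes $\lambda^kQ$, where $Q$ is a land cube. Each member of $\cR_k$ lies in a unique member of $\cR_{k+1}$, and each member of $\cR_{k+1}$ contains exactly $D$ members of $\cR_k$.

\subsection{The core and the layer}

Let $U$ be the $\frac14$-neighborhood of $X$, and put
\[
\Sigma_i=\Omega_i\cap\partial U,\qquad W_i=\Omega_i\cap(\lambda U\setminus\interior U).
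\]
Since $\lambda/4=b$, the set $\lambda U$ is the union of all blocks meeting a land block.

Take an isotopy $\theta_s$ of $\R$, $\frac18\le s\le\frac38$, which commutes with integer translations and satisfies $\theta_{1/4}=\id$ and $\theta_s(\pm\frac14)=\pm s$. Applied in every coordinate, $\theta_s$ takes $U$ onto the $s$-neighborhood of $X$. It therefore defines a two-sided collar $\partial U\times[\frac18,\frac38]$ of $\partial U$. A polyhedron whose product with an open interval is a PL manifold is itself one. Thus $\partial U$, $U$ and the $W_i$ are manifolds, and Theorem \ref{thm:layers}(a) follows from \eqref{eq:nested}.

The set $\partial U$ consists of $(n-1)$-cubes of the lattice $\frac14\Z^n$. Subdivide them barycentrically, and label each vertex by the dimension of the face of which it is the barycenter. Give $\lambda\partial U$ the dilated triangulation. For each simplex $\tau$ of $\partial U$, choose a land cube whose $\frac14$-neighborhood contains $\tau$, and let $R(\tau)$ be the member of $\cR_1$ containing this cube.

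\begin{lemma}\label{lem:marked}
The following data make $U$ and each $W_i$ a marked manifold.
\begin{itemize}
\item[(a)] The boundary parts of $U$ are $\Sigma_0,\dots,\Sigma_q$. For each $R\in\cR_1$ there is one center, the midpoint of a land cube in $R$. A simplex $\tau$ is assigned to the center of $R(\tau)$.
\item[(b)] The boundary parts of $W_i$ are $\Sigma_i$ and $\lambda\Sigma_i$. For each $R'\in\cR_2$ there is one center, the midpoint of a cube of color $i$ in a land block of $R'$. For a simplex $\tau\subset\Sigma_i$, we assign $\tau$ to the center of the cube $R'\supset R(\tau)$, and $\lambda\tau$ to the center of $\lambda R(\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (M1), use the inner half of the two-sided collar in $U$. In $W_i$, use the outer half along $\Sigma_i$ and the dilated inner half along $\lambda\Sigma_i$. In any unit cube these data are determined by the digits of the cube and the coloring within bounded distance, so they have finite type.

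Condition (M2) holds for $U$ because the land cubes in each $R\in\cR_1$ form a connected family.

For $W_i$, call a unit cube of color $i$ in $\lambda U$ an \emph{$i$-cube}. Every point of $W_i$ lies in an $i$-cube and is joined to its midpoint by a segment in $W_i$. Midpoints of adjacent $i$-cubes are also joined by a segment in $W_i$. Call a block in $\lambda U$ \emph{passable} if it is a land block or has color $i$. The $i$-cubes in one passable block, or in two adjacent ones, form a connected family.

Let $Q$ be a land block. We claim that $x\in W_i$ is within bounded inner distance of the tunnel of color $i$ in $Q$ in each of these cases:
\begin{itemize}
\item[(1)] $x$ lies in $Q$ or in a block of color $i$ meeting $Q$;
\item[(2)] $x$ lies in the $\frac14$-neighborhood of $Q$.
\end{itemize}
For (1), note that if $Q$ shares a vertex with a block of color $i$, then all $2^n$ blocks at this vertex are passable. If (2) holds and (1) fails, then $x$ lies in a tunnel of another land block. At most one coordinate of $x$ is then within $\frac14$ of $b\Z$, so that block is adjacent to $Q$. This proves the claim.

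Every point of $W_i$ satisfies (1) for some $Q$. The points of a simplex $\tau\subset\Sigma_i$ satisfy (2) with $Q\subset R(\tau)$, and those of $\lambda\tau$ satisfy (1) with $Q\subset\lambda R(\tau)$. Since the land blocks in each $R'\in\cR_2$ form a connected family, (M2) follows.
\end{proof}

\section{Completion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:layers}]
It remains to prove (b). With $D$ as in Section \ref{sec:lakes}, write $\Lambda=\alpha\circ\beta$ as in Lemma \ref{lem:Lattes}. Fix a simplex $\Delta\subset S$ disjoint from the ball $J$, and use its copies to define Alexander maps into the boundary spheres of $N$ and of $S\times[1,m]$. Let $r$ be the largest of the constants given by Proposition \ref{prop:ext} for $U$ with target $N$ and for the $W_i$ with target $S\times[1,m]$.

Orient $\Sigma_i$ as a part of $\partial U$. For $R\in\cR_1$, let $\mathcal T_i(R)$ be the set of simplices $\tau\subset\Sigma_i$ with $R(\tau)=R$. This set contains an even simplex, because there are tunnels of color $i$ in $R$. Its cardinality is bounded, so we can fix an integer $w$ with $w>r+\#\mathcal T_i(R)$ for all $i$ and $R$.

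Start with an Alexander map $\Sigma_i\to S$. In one even simplex of each $\mathcal T_i(R)$ add a bouquet, with all slits over $\interior\Delta$, whose size makes the total weight of $\mathcal T_i(R)$ equal to $w$. This size is at least $r$ and less than $w$. We obtain expanded Alexander maps $\varphi_i\colon\Sigma_i\to S$ of finite type. By Proposition \ref{prop:ext}, the maps $\iota_i\circ\varphi_i$ extend to a positive surjection $F\colon U\to N$ of finite type.

The set $\varphi_i^{-1}(J)$ consists of one copy of $J$ in each odd simplex and one in each sheet. Composing with $\beta$ adds $D-1$ sheets in each copy and changes nothing else. Thus $\beta\circ\varphi_i$ is an expanded Alexander map which retains the bouquets of $\varphi_i$, and in which every weight is multiplied by $D$. Define a map on $\partial W_i$ by
\[
x\mapsto(\varphi_i(x),1),\qquad\lambda x\mapsto(\beta(\varphi_i(x)),m)\qquad(x\in\Sigma_i).
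\]
Both parts are expanded Alexander maps for the boundary orientations, since $\Sigma_i\subset\partial W_i$ and $S\times\{1\}$ both receive the reverse of their original orientations.

Consider the center of a cube $\lambda R\in\cR_2$. Its simplices in $\Sigma_i$ come from the $D$ members of $\cR_1$ in $\lambda R$, so their total weight is $Dw$. Its simplices in $\lambda\Sigma_i$ are the dilates of those in $\mathcal T_i(R)$, so their total weight is also $Dw$. Proposition \ref{prop:ext} therefore extends the boundary map to a positive surjection $W_i\to S\times[1,m]$ of finite type.

By (P2), there is a homeomorphism of $S\times[1,m]$ which is the identity on $S\times\{1\}$ and $\alpha$ on $S\times\{m\}$. Composing with it gives $G_i$. This proves Theorem \ref{thm:layers}, and with it Theorem \ref{thm:main}.
\end{proof}

\section{A remark on BLD-mappings}\label{sec:BLD}

A map is \emph{$L$-BLD} if it is discrete and open and changes the length of every path by a factor between $1/L$ and $L$. Theorem 1.2 in the arXiv version of \cite{DP} asserts that $\R^n$ admits a BLD-mapping onto a sphere with $p+1\ge3$ punctures, equipped with a metric whose ends are cylinders. The following obstruction explains why we have worked with quasiregular mappings only.

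\begin{proposition}
Let $M$ be a complete connected oriented Riemannian $n$-manifold which, outside a compact set, is a disjoint union of $p+1$ round cylinders $\mathbb S^{n-1}(\delta)\times(0,\infty)$. If there is an $L$-BLD map $f\colon\R^n\to M$, then $p\le1$.
\end{proposition}

\begin{proof}
We use three standard properties of BLD-mappings \cite{MV}. The map $f$ is $L$-Lipschitz. After a reflection if necessary, $J_f\ge c>0$ almost everywhere. Finally, every rectifiable path starting at $f(x)$ has a lift starting at $x$, at most $L$ times as long.

Assume $p\ge1$. Let $t_i$ be the height function of the $i$th cylinder, extended by zero. Along a sequence $k\to\infty$, the $L$-Lipschitz functions $t_i(f(kx))/k$ converge locally uniformly to functions $u_i$. The open sets $A_i=\{u_i>0\}$ are disjoint, and the complement $E$ of their union contains $0$.

Let $x\in E$ and $s>0$. Then $f(kx)$ is at distance $o(k)$ from the compact part of $M$. Lift a path of length $ks/(2L)$ running from $f(kx)$ as far as possible into the $i$th cylinder, and let $k\to\infty$. We find $x'$ with $|x'-x|\le s/2$ and $u_i(x')\ge s/(2L)$. Hence $A_i\cap B(x,s)$ contains a ball of radius $s/(2L^2)$. So every $A_i$ has positive lower density at every point of $E$. It follows that $E$ has measure zero and is the essential boundary of each $A_i$.

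Let $\chi$ be a smooth non-decreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $v_i=\chi\circ t_i\circ f$. Let $\omega$ be the suitably oriented volume form of the cross-section of the $i$th cylinder. The form $f^*(\chi(t_i)\omega)$ is bounded, and its weak differential has density $\chi'(t_i\circ f)J_f\ge(c/L)|\nabla v_i|$. Integrating against a cut-off function gives
\[
\int_{B(0,R)}|\nabla v_i|\le CR^{n-1}\qquad\text{for all }R>0.
\]
The functions $v_i(kx)$ satisfy the same bound and converge almost everywhere to the characteristic function of $A_i$. Thus $A_i$ has locally finite perimeter.

By Federer's theorem \cite[Theorem 3.61]{AFP}, a set of locally finite perimeter has density $\frac12$ at $\mathcal H^{n-1}$-almost every point of its essential boundary. Since $E$ separates $\R^n$, we have $\mathcal H^{n-1}(E)>0$. So the $p+1$ disjoint sets $A_i$ all have density $\frac12$ at some point, and $p=1$.
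\end{proof}

\end{document}
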